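\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\head}[1]{\paragraph{\textmd{\emph{#1}}}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Nonlinear strings with structural damping:\\ the threshold for global regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasilinear wave equation $u_{tt}+2\delta(-\partial_x^2)^{\sigma}u_t=g(u_x)_x$ on the circle, and we ask which exponents $\sigma\in(0,1]$ prevent the formation of singularities from large smooth data.

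For a nonlinear hardening stress law with bounded derivative, and for $0<\delta^2<\inf g'$, we prove that all smooth solutions are global if and only if $\sigma\geq1/2$. At $\sigma=1/2$, the structural damping of Chen and Russell, global regularity holds for hardening laws of arbitrary growth and for arbitrarily small $\delta$. The results for $\sigma\neq1/2$ do not need the hardening assumption.

The energies used by Ghisi and Gobbino for strongly damped Kirchhoff equations reduce regularity to a bound on the continuity modulus of $u_x$. At the critical exponent we derive this bound from a H\"older estimate, free of smallness conditions, for a class of systems of conservation laws with critical fractional dissipation.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020:} 35L72, 35R11, 35B65, 35B44, 35L65.
\end{abstract}

\section{Introduction}

Let $\T:=\re/2\pi\mathbb{Z}$ and $\Lambda:=(-\partial_x^2)^{1/2}$. Given a smooth function $g:\re\to\re$ with $g'>0$, and parameters $\delta>0$ and $\sigma\in(0,1]$, we study the equation
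\begin{equation}
u_{tt}+2\delta\Lambda^{2\sigma}u_t=g(u_x)_x,\qquad t\geq0,\quad x\in\T,
\label{eqn}
\end{equation}
with smooth initial data of any size
\begin{equation}
u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x).
\label{data}
\end{equation}
It describes an elastic string or bar whose internal friction grows with the frequency. The nonlinear term steepens the waves, the friction smooths them, and the problem is to decide which effect wins. We begin with what is known.

\head{Undamped strings and integer exponents}

When $\delta=0$, second derivatives of solutions typically become infinite in finite time (see Lax~\cite{lax} and Klainerman and Majda~\cite{km}). Friction with $\sigma=0$ does not prevent this for steep data (see~\cite{slemrod}). At the other end, for $\sigma=1$ large smooth solutions are global, by the results of Greenberg, MacCamy and Mizel~\cite{gmm} and of Andrews~\cite{andrews}.

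Fractional damping goes back to Chen and Russell~\cite{CR}. Their basic example is $\sigma=1/2$ with small $\delta$, for which every mode oscillates and decays at a rate proportional to its frequency. For fractional exponents, weak solutions can be constructed by monotonicity (see for example~\cite{gm}), and small smooth solutions have been studied for related fluid models (see for example~\cite{lly}). To our knowledge, the regularity of large solutions to (\ref{eqn}) with $0<\sigma<1$ has remained open.

\head{Scalar equations with fractional dissipation}

The same question is completely understood for the Burgers equation $w_t+ww_x+\Lambda^{2\sigma}w=0$. Solutions stay smooth if $\sigma>1/2$ (see~\cite{dgv}), and they may blow up if $\sigma<1/2$ (see~\cite{adv,kns,ddl}). Regularity for $\sigma=1/2$ was proved in~\cite{kns,ddl}, after the solution of the critical quasi-geostrophic problem in~\cite{knv,cv} (see also~\cite{silvestre}).

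The critical results rest on a scalar maximum principle. Equation (\ref{eqn}) carries two families of waves, coupled both by the nonlinear term and by the damping, and those arguments do not apply to it as it stands.

\head{Kirchhoff equations with strong damping}

Ghisi and Gobbino~\cite{gg} treated the nonlocal counterpart of (\ref{eqn}), in which the coefficient $g'(u_x)$ is replaced by a function of $\int u_x^2$, and so depends on time only. Building on their linear theory~\cite{gg:lin}, they obtained global existence for all data if $\sigma>1/2$, and for small data if $\sigma\leq1/2$. They suggested that this might indicate what strong dissipation does to quasilinear hyperbolic equations, which they did not study.

Here we take up the local equation (\ref{eqn}). Following~\cite{gg}, we call the dissipation supercritical when it is strong. There are three regimes.
\begin{itemize}
\item If $\sigma=1/2$, all solutions are globally smooth provided that $g$ is hardening and $\delta^2<\inf g'$ (Theorem~\ref{thm:crit}). This is our main result. There is no restriction on the growth of $g$, and $\delta$ can be arbitrarily small.
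\item If $\sigma>1/2$, the same is true for every $\delta>0$ and every $g$ whose growth is at most critical with respect to the energy (Theorem~\ref{thm:sup}).
\item If $\sigma<1/2$, some solutions blow up, for every $\delta>0$ and every nonlinear $g$ whose derivative lies between two positive constants (Theorem~\ref{thm:sub}).
\end{itemize}

\head{Overview of the technique}

The plan for the positive results comes from~\cite{gg}. One regards the speed as a given coefficient in a linear equation. Thanks to the damping, this equation can be estimated when the coefficient is merely bounded (if $\sigma>1/2$), or has any continuity modulus (if $\sigma=1/2$). One then finds such a modulus by a separate argument.

Our first tool is the extension of the linear step to coefficients depending also on $x$. We use the energies of~\cite[Section~4]{gg}, lowered by $\sigma$ derivatives so that no derivative falls on the rough coefficient. The idea of mollifying the coefficient inside the energy originates in~\cite{dgcs}, and a multiplier of negative order was used for $\sigma=1$ in~\cite{kz}. It follows that a solution survives as long as $u_x$ has a continuity modulus. For $\sigma>1/2$ the same energies also provide this modulus.

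The second tool provides the modulus for $\sigma=1/2$. The energies of~\cite{gg} contain the square of $z:=u_t+\delta\Lambda^{2\sigma}u$. If we take $z$ and $v:=u_x$ as unknowns, then exactly for $\sigma=1/2$ equation (\ref{eqn}) becomes
\begin{equation}
v_t+\delta\Lambda v=z_x,\qquad z_t+\delta\Lambda z=\left(g(v)-\delta^2v\right)_x.
\label{vz}
\end{equation}
This resembles Slemrod's reduction of the viscosity--capillarity system. Both components now have the same dissipation, so that convex Riemann invariants are subsolutions, as in the theory of invariant regions~\cite{ccs}. This information is only one-sided. Nevertheless, a weak Harnack inequality in the spirit of Silvestre~\cite{silvestre} shows that near every point the solution is close to a constant, in the mean, at some scale which is not too small. Caffarelli~\cite{caff} used weak Harnack inequalities in a related way for elliptic systems. From that scale on we conclude by relative entropy (see~\cite{dafermos}) and the blow-up method of partial regularity theory (see~\cite{giaquinta}).

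The third tool gives singularities for $\sigma<1/2$. We measure the distance from a shock with the weighted and shifted relative entropy of Vasseur and his collaborators (see~\cite{kv,gkv}). For a continuous solution this nonnegative quantity decreases at a fixed rate, which cannot last. The damping does not interfere, because functions with a jump are multipliers of $H^\sigma$ when $\sigma<1/2$.

\head{Conclusions}

The threshold for (\ref{eqn}) is the same as for the Burgers equation, and the endpoint lies on the regular side. Some combinations of $g$ and $\delta$ are not covered by our methods, and we list them in Remark~\ref{rmk:open}.

\head{Structure of the paper}

Section~\ref{sec:statements} contains the statements, and section~\ref{sec:known} the classical facts that we use. Section~\ref{sec:linear} deals with the linearized equation and the continuation criterion. Section~\ref{sec:systems} is devoted to systems with critical dissipation, and section~\ref{sec:apriori} to a priori estimates for (\ref{eqn}). The main results are proved in section~\ref{sec:proofs}.

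\section{Notation and main results}\label{sec:statements}

\head{Functional setting}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\T)$, and $\|\cdot\|_p$ for the norm of $L^p(\T)$. The operator $\Lambda^s$ multiplies the $k$-th Fourier coefficient by $|k|^s$. Negative powers act only on functions with zero mean. On smooth periodic functions, of any period,
\begin{equation}
\Lambda f(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\re\frac{f(x)-f(y)}{(x-y)^2}\,dy.
\label{kernel}
\end{equation}

A \emph{continuity modulus} is a nondecreasing function $\omega:(0,+\infty)\to(0,+\infty)$ which tends to $0$ at the origin. We say that (\ref{eqn}) is \emph{globally regular} if problem (\ref{eqn})--(\ref{data}) has a solution in $C^\infty([0,+\infty)\times\T)$ for all $u_0$ and $u_1$ in $C^\infty(\T)$. Smooth solutions are always unique (see Theorem~\ref{thm:local}).

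\head{Stress laws}

A \emph{stress law} is a function $g\in C^\infty(\re)$ with $g'>0$. We normalize $g(0)=0$, and we set $G(v):=\int_0^vg(s)\,ds\geq0$. A stress law is \emph{hardening} if there exists $v_0\in\re$ such that
\begin{equation}
(v-v_0)\,g''(v)\geq0\qquad\forall v\in\re.
\label{hard}
\end{equation}
In this case $\inf g'=g'(v_0)>0$. Condition (\ref{hard}) is the non-strict form of the usual assumption in the $L^\infty$ theory of one-dimensional elasticity (see~\cite{diperna}).

\head{Main results}

We start from the critical exponent.

\begin{thm}[Critical dissipation]\label{thm:crit}
Let $\sigma=1/2$, and let the stress law $g$ and the number $\delta>0$ satisfy one of the following conditions:
\begin{itemize}
\item \emph{(light damping)} $g$ is hardening and $\delta^2<\inf g'$,
\item \emph{(heavy damping)} $\inf g'>0$, $\sup g'<4\delta^2$, and $g''$ is bounded.
\end{itemize}
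Then (\ref{eqn}) is globally regular.
\end{thm}

\begin{thm}[Supercritical dissipation]\label{thm:sup}
Suppose that
\begin{itemize}
\item $\sigma\in(1/2,1]$, $\delta>0$, and $g$ is a stress law,
\item in the case $\sigma\leq3/4$, there exist $C>0$ and $\gamma>0$ such that
\begin{equation}
g'(v)\leq C(1+|v|)^\gamma\quad\forall v\in\re,\qquad(3-4\sigma)\gamma\leq8\sigma-4.
\label{growth}
\end{equation}
\end{itemize}
Then (\ref{eqn}) is globally regular.
\end{thm}

\begin{thm}[Subcritical dissipation]\label{thm:sub}
Suppose that
\begin{itemize}
\item $\sigma\in(0,1/2)$ and $\delta>0$,
\item $g$ is a stress law which is not linear, and $0<\inf g'\leq\sup g'<+\infty$.
\end{itemize}
Then there exist smooth data whose solution has a finite life span $T_*$, and $\|u_{xx}(t)\|_\infty+\|u_{tx}(t)\|_\infty$ is unbounded in $[0,T_*)$.
\end{thm}

The three theorems together identify the threshold.

\begin{cor}\label{cor}
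Let $g$ be a nonlinear hardening stress law with bounded derivative, let $0<\delta^2<\inf g'$, and let $\sigma\in(0,1]$. Then (\ref{eqn}) is globally regular if and only if $\sigma\geq1/2$.

If moreover $g''$ is bounded and $\sup g'<4\inf g'$, the same is true for every $\delta>0$.
\end{cor}

Light damping is a consequence of a result on systems of the form
\begin{equation}
U_t+F(U)_x+\delta\Lambda U=0.
\label{sys}
\end{equation}
Let $K\subseteq\re^d$ be compact and convex, and let $F$ be smooth near $K$. A Lipschitz function $\phi:K\to\re$ is called a \emph{convex Riemann invariant} if for every $a\in K$ there exist a row vector $\ell$ and a real number $\lambda$ such that
\begin{equation}
\ell\,DF(a)=\lambda\ell,\qquad\phi(b)\geq\phi(a)+\ell(b-a)\quad\forall b\in K.
\label{cri}
\end{equation}

\begin{thm}[H\"older estimate for systems]\label{thm:sys}
Let $K$ and $F$ be as above, and let $\delta>0$. Suppose that
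\begin{itemize}
\item there exist smooth functions $\eta$ and $q$, defined near $K$, such that $Dq=D\eta\,DF$ and $D^2\eta$ is positive definite,
\item there exist convex Riemann invariants $\phi_1,\ldots,\phi_p$ such that all level sets of the map $(\phi_1,\ldots,\phi_p):K\to\re^p$ are finite.
\end{itemize}
Then there exists a constant $C$, depending only on these objects, with the following property. Every smooth solution $U:[0,T)\times\re\to K$ to (\ref{sys}) which is periodic in $x$ satisfies
\begin{equation}
|U(t,x)-U(s,y)|\leq C\left(\frac{|t-s|+|x-y|}{\tau}\right)^{1/4}
\label{holder}
\end{equation}
for all $\tau\in(0,T)$, all $t$ and $s$ in $[\tau,T)$, and all $x$ and $y$ in $\re$.
\end{thm}

\begin{rmk}
Purely transversal motions of a Hookean string with stiffness $k$ and tension at rest $T_0<k$ correspond to
$$g(v)=kv-(k-T_0)\frac{v}{\sqrt{1+v^2}}.$$
Corollary~\ref{cor} applies to this law when $\delta^2<T_0$, namely when all nonconstant modes of the linearized string oscillate. For the cubic law $g(v)=v+v^3$ we obtain global regularity if $\sigma=1/2$ and $\delta<1$, and also if $5/8\leq\sigma\leq1$.
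\end{rmk}

\begin{rmk}
By uniqueness, odd data produce odd solutions. Hence Theorems~\ref{thm:crit} and~\ref{thm:sup} cover a string on $(0,\pi)$ with fixed ends, damped by a power of the Dirichlet Laplacian, for data whose odd periodic extension is smooth.
\end{rmk}

\begin{rmk}\label{rmk:open}
We do not settle the case $\sigma=1/2$ outside the two conditions of Theorem~\ref{thm:crit}, for example when $\inf g'\leq\delta^2\leq\frac14\sup g'$, or when $\delta$ is small and $g$ is not hardening. Nor do we treat laws violating (\ref{growth}) when $1/2<\sigma\leq3/4$, or laws without the two-sided bound on $g'$ when $\sigma<1/2$.
\end{rmk}

\section{Classical tools -- Previous results}\label{sec:known}

\begin{thmbibl}[Local existence]\label{thm:local}
Let $g$ be a stress law, $\delta\geq0$ and $\sigma\in(0,1]$. For smooth data, problem (\ref{eqn})--(\ref{data}) has a unique maximal solution $u\in C^\infty([0,T_*)\times\T)$. If $T_*<+\infty$, then $\|u_{xx}(t)\|_\infty+\|u_{tx}(t)\|_\infty$ is unbounded in $[0,T_*)$.
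\end{thmbibl}

For $\delta=0$ this is the standard theorem on symmetrizable hyperbolic systems (see~\cite[Chapter~2]{majda}). Its proof is unchanged for $\delta>0$. Indeed one estimates
$$\sum_{j\leq k}\int_\T\left(g'(u_x)|\partial_x^ju_x|^2+|\partial_x^ju_t|^2\right)dx$$
along Fourier--Galerkin approximations and along solutions, and the analogous quantity with $k=0$ for differences of solutions. In each case the damping adds a nonpositive term to the time derivative.

\begin{thmbibl}[Multipliers with a jump]\label{thm:mult}
Let $\sigma\in(0,1/2)$, and let $\chi$ be the periodic extension of a smooth function on $[0,2\pi]$. Then $\chi\in H^\sigma(\T)$, and there exists $C$ such that
$$\|\Lambda^\sigma(\chi f)\|\leq C\left(\|\Lambda^\sigma f\|+\|f\|\right)\qquad\forall f\in H^\sigma(\T).$$
\end{thmbibl}

This follows by localization from the fact that the indicator function of a half-line is a multiplier of $H^\sigma(\re)$ (see~\cite{strichartz}).

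We also use the following Gagliardo--Nirenberg and Agmon inequalities, valid for functions on $\T$ with zero mean:
\begin{gather}
\|f_x\|_6\leq C\|f\|_\infty^{2/3}\|f_{xxx}\|^{1/3},\qquad
\|f_{xx}\|_3\leq C\|f\|_\infty^{1/3}\|f_{xxx}\|^{2/3},
\label{gn}\\
\|f\|_4^2\leq C\|f\|\,\|\Lambda^{1/2}f\|,\qquad
\|f\|_\infty\leq C\|\Lambda^{s_0}f\|^{1-\vartheta}\|\Lambda^{s_1}f\|^{\vartheta}.
\label{agmon}
\end{gather}
In the last one $s_0<1/2<s_1$ and $(1-\vartheta)s_0+\vartheta s_1=1/2$.

Finally, let
$$P_r(x):=\frac{r}{\pi(r^2+x^2)},\qquad P:=P_1$$
be the Poisson kernel. It has integral one, and $\Lambda P_r=-\partial_rP_r$. In particular
\begin{equation}
|P'|\leq P,\qquad|\Lambda P|\leq P,\qquad\int_\re P'\,dx=\int_\re\Lambda P\,dx=0.
\label{poisson}
\end{equation}

\section{The linearized equation}\label{sec:linear}

In this section $\sigma\in[1/2,1]$, and $w$ is a smooth function on $[0,T)\times\T$, with zero mean in $x$, which solves
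\begin{equation}
w_{tt}+2\delta\Lambda^{2\sigma}w_t=\left(c(t,x)w_x+f(t,x)\right)_x.
\label{lin}
\end{equation}
The space derivatives of a solution to (\ref{eqn}) satisfy equations of this form.

\subsection{Bounded coefficients}

For $\rho>0$, let $J$ be the Fourier multiplier with symbol $\max\{|k|,\rho\}$, and let
$$\E_\rho(t):=\|J^{-\sigma}w_t\|^2+2\delta^2\|\Lambda^\sigma w\|^2+2\delta\langle w,w_t\rangle.$$
We write $\E$ for $\E_1$. In this case $J=\Lambda$ on functions with zero mean, and
\begin{equation}
\E_\rho\leq\E=\|\Lambda^{-\sigma}w_t+\delta\Lambda^\sigma w\|^2+\delta^2\|\Lambda^\sigma w\|^2.
\label{E-pos}
\end{equation}
From (\ref{lin}) and an integration by parts we find
\begin{equation}
\E_\rho'=2\delta\|w_t\|^2-4\delta\|\Lambda^\sigma J^{-\sigma}w_t\|^2
-2\left\langle\delta w_x+J^{-2\sigma}w_{tx},\,cw_x+f\right\rangle.
\label{E'}
\end{equation}
Since $\sigma\geq1/2$, we also have
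\begin{equation}
\|\Lambda^{-2\sigma}w_{tx}\|\leq\|w_t\|.
\label{order0}
\end{equation}

\begin{lemma}[Bounded coefficient]\label{lemma:rough}
Suppose that $0\leq c\leq\mu_2$.
\begin{enumerate}
\item[(1)] If $f=0$, $0<\rho\leq\nu$, and $4\delta^2\nu^{4\sigma-2}\geq\mu_2$, then
$$\E_\rho'\leq4\delta\,(\nu/\rho)^{4\sigma-2}\,\nu^{2-2\sigma}\,\|\Lambda^{\sigma-1}w_t\|^2.$$
\item[(2)] If $c\geq\mu_1>0$ and $4\delta^2>\mu_2$, then there exists $C=C(\delta,\mu_1,\mu_2)$ such that
$$\E'+C^{-1}\|w_x\|^2\leq C\|f\|^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For every real number $\xi$ we have $-2\delta cw_x^2-2cw_x\xi\leq\mu_2\xi^2/(2\delta)$. Hence in case (1) the right-hand side of (\ref{E'}) is bounded by the quadratic form in $w_t$ with symbol
$$2\delta-4\delta\,\frac{|k|^{2\sigma}}{j^{2\sigma}}+2\delta\,\nu^{4\sigma-2}\frac{k^2}{j^{4\sigma}},\qquad j:=\max\{|k|,\rho\}.$$
This symbol is nonpositive for $|k|\geq\nu$. For $0<|k|<\nu$ it is at most $4\delta(\nu/\rho)^{4\sigma-2}$, and in that range $1\leq(\nu/|k|)^{2-2\sigma}$. This proves (1).

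In case (2) we set $X:=\|w_t\|$ and $Y:=\|\sqrt c\,w_x\|$. From (\ref{E'}) and (\ref{order0}) we obtain
$$\E'\leq-(2\delta-\sqrt{\mu_2})(X^2+Y^2)+2\left(X+\delta\|w_x\|\right)\|f\|.$$
Since $Y^2\geq\mu_1\|w_x\|^2$, Young's inequality gives the conclusion.
\end{proof}

\subsection{Continuous coefficients}

\begin{lemma}[Regularized coefficient]\label{lemma:smooth}
Suppose that $c\geq\mu_1>0$ and $|c_t|+|c_{xx}|\leq\Gamma$. Set $y:=\Lambda^{-\sigma}w_x$ and $\mathcal F:=\E+\langle cy,y\rangle$. Then
$$\mathcal F'+\delta\mu_1\|w_x\|^2\leq\left(\frac\delta{\mu_1}+\frac1\delta\right)\|f\|^2+C(\delta,\mu_1,\Gamma)\,\mathcal F.$$
\end{lemma}

\begin{proof}
Let $r:=\Lambda^\sigma(cy)-c\Lambda^\sigma y$. Since $\big||j|^\sigma-|k|^\sigma\big|\leq|j-k|^\sigma$, Young's inequality for Fourier coefficients gives
$$\|r\|\leq C\sum_k|k|^\sigma|\hat c_k|\,\|y\|\leq C\Gamma\|y\|.$$
Now
$$\frac d{dt}\langle cy,y\rangle=\langle c_ty,y\rangle+2\left\langle cw_x+r,\Lambda^{-2\sigma}w_{tx}\right\rangle.$$
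When we add (\ref{E'}), the products of $cw_x$ and $\Lambda^{-2\sigma}w_{tx}$ cancel, and there remains
$$\mathcal F'=-2\delta\|w_t\|^2-2\delta\langle cw_x+f,w_x\rangle+2\left\langle r-f,\Lambda^{-2\sigma}w_{tx}\right\rangle+\langle c_ty,y\rangle.$$
We conclude by (\ref{order0}), Young's inequality, and $\mu_1\|y\|^2\leq\mathcal F$.
\end{proof}

The constant in front of $\|f\|^2$ does not depend on $\Gamma$. This is the reason why any continuity modulus is enough in the next statement.

\begin{prop}[Continuation criterion]\label{prop:cont}
Let $\sigma\in[1/2,1]$, and let $u$ be the maximal solution of Theorem~\ref{thm:local}. Suppose that for some continuity modulus $\omega$
$$|u_x(t,x)-u_x(t,y)|\leq\omega(|x-y|)\qquad\forall t\in[0,T_*),\quad\forall x\neq y.$$
Then $T_*=+\infty$.
\end{prop}

\begin{proof}
Suppose that $T_*<+\infty$. The function $v:=u_x$ has zero mean, hence it is bounded, and $g'\geq\mu_1>0$ on an interval containing its range. Multiplying (\ref{eqn}) by $u_t$ we find
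\begin{equation}
\frac d{dt}\left(\frac12\|u_t\|^2+\int_\T G(v)\,dx\right)=-2\delta\|\Lambda^\sigma u_t\|^2,
\label{energy}
\end{equation}
so that $\|u_t\|$ is bounded as well.

Let $v_\ep$ be a standard mollification of $v$ in $x$, with radius $\ep$ so small that $\omega(\ep)\leq1$, and let $c:=g'(v_\ep)$. We denote by $C$ constants independent of $t$ and $\ep$, and by $C_\ep$ constants independent of $t$. Since $v_t=u_{tx}$, we have $|c_t|+|c_{xx}|\leq C_\ep$. The function $w:=u_{xxx}$ solves (\ref{lin}) with
$$f:=\left(g'(v)-g'(v_\ep)\right)v_{xxx}+3g''(v)v_xv_{xx}+g'''(v)v_x^3.$$
We know that $\|v-v_\ep\|_\infty\leq\omega(\ep)$. Applying (\ref{gn}) to $v-v_\ep$ we obtain
$$\|v_x\|_6\leq C_\ep+C\omega(\ep)^{2/3}\|w_x\|^{1/3},\qquad
\|v_{xx}\|_3\leq C_\ep+C\omega(\ep)^{1/3}\|w_x\|^{2/3}.$$
By the inequalities of H\"older and Young, it follows that $\|f\|\leq C\omega(\ep)\|w_x\|+C_\ep$.

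If we fix $\ep$ small enough, Lemma~\ref{lemma:smooth} yields $\mathcal F'\leq C_\ep(\mathcal F+1)$. Thus $\mathcal F$ is bounded in $[0,T_*)$. By (\ref{E-pos}), so are $\|u_{xxx}\|$ and $\|u_{txx}\|$, in contradiction with Theorem~\ref{thm:local}.
\end{proof}

\section{Systems with critical dissipation}\label{sec:systems}

Throughout this section the assumptions of Theorem~\ref{thm:sys} are in force. A \emph{solution} is a smooth solution to (\ref{sys}) with values in $K$, periodic in $x$. Constants depend neither on the solution nor on its period, and space integrals are over $\re$. We set $B:=\max_K|DF|$, and we denote by $S$ a bound for the oscillation of all the $\phi_i$ on $K$.

If $U$ is a solution, so is $U(t_0+rt,x_0+rx)$ for every $r>0$. For a solution defined on $[-r,0]$ we introduce the scale-invariant \emph{excess}
$$\X(U,r):=\min_{a\in\re^d}\frac1r\int_{-r}^0\!\int|U(t,x)-a|^2P_r(x)\,dx\,dt.$$
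The minimizer is an average of $U$, and hence it lies in $K$. We set $Q_r:=[-r,0]\times[-r,r]$.

\subsection{Relative entropy and compactness}

\begin{lemma}\label{lemma:compact}
Let $U_n$ be solutions on $[-1,0]$. Let $a_n\in K$ and $e_n>0$ be such that the functions $V_n:=(U_n-a_n)/e_n$ satisfy $\int_{-1}^0\!\int|V_n|^2P\,dx\,dt\leq1$. Then for every $\tau\in(0,1)$
\begin{equation}
\sup_{t\in[-\tau,0]}\int|V_n|^2P\,dx+\int_{-\tau}^0\!\iint\frac{|V_n(t,x)-V_n(t,y)|^2}{(x-y)^2}P(x)\,dy\,dx\,dt\leq\frac C{1-\tau}.
\label{cacc}
\end{equation}
Moreover $\{V_n\}$ is relatively compact in $L^2((-\tau,0)\times(-R,R))$ for every $R>0$.
\end{lemma}

\begin{proof}
For $a\in K$ we set
\begin{align*}
\eta_a(U)&:=\eta(U)-\eta(a)-D\eta(a)(U-a),\\
q_a(U)&:=q(U)-q(a)-D\eta(a)(F(U)-F(a)).
\end{align*}
Then $Dq_a=D\eta_a\,DF$. On $K$ the function $\eta_a(U)$ is comparable with $|U-a|^2$, and $|q_a|\leq C\eta_a$. By uniform convexity there exists $c_0>0$ such that
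$$D\eta_a(U)(U-\widetilde U)\geq\eta_a(U)-\eta_a(\widetilde U)+c_0|U-\widetilde U|^2\qquad\forall U,\widetilde U\in K.$$
We multiply (\ref{sys}) by $D\eta_a(U)$ and we use this inequality in (\ref{kernel}), as in~\cite{cc}. The result is
$$\partial_t\eta_a(U)+\partial_xq_a(U)+\delta\Lambda\eta_a(U)+\frac{\delta c_0}\pi\int\frac{|U(t,x)-U(t,y)|^2}{(x-y)^2}\,dy\leq0.$$
After integration against $P$, the second and the third term are bounded in absolute value by $C\int\eta_a(U)P\,dx$, because of (\ref{poisson}). We take $U=U_n$ and $a=a_n$, and we apply Gronwall's lemma from a time in $(-1,-\tau)$ at which $\int|V_n|^2P\,dx\leq1/(1-\tau)$. This proves (\ref{cacc}).

In particular $V_n$ is bounded in $L^2((-\tau,0),H^{1/2}(-R,R))$. Every $\zeta\in C_c^\infty(-R,R)$ satisfies $|\zeta'|+|\Lambda\zeta|\leq C_R\|\zeta\|_{C^2}P$, and hence (\ref{sys}) gives
$$\left|\int\partial_tV_n\,\zeta\,dx\right|\leq C_R\|\zeta\|_{C^2}\int|V_n|P\,dx.$$
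Thus $\partial_tV_n$ is bounded in $L^\infty((-\tau,0),H^{-3}(-R,R))$, and the Aubin--Lions lemma applies.
\end{proof}

\subsection{A small excess decays}

\begin{prop}\label{prop:decay}
There exist $\theta\in(0,1/4)$ and $\ep_0>0$ such that every solution on $[-1,0]$ with $\X(U,1)\leq\ep_0$ satisfies $\X(U,\theta)\leq\theta^{1/2}\X(U,1)$.
\end{prop}

\begin{proof}
Let $\theta\in(0,1/4)$ be given, and suppose that no $\ep_0$ works. Then there exist solutions $U_n$ such that
\begin{equation}
0<e_n^2:=\X(U_n,1)\to0,\qquad\X(U_n,\theta)>\theta^{1/2}e_n^2.
\label{absurd}
\end{equation}
We show that this is impossible if $\theta$ is small. No constant below depends on $\theta$.

Let $a_n$ be the minimizer for $\X(U_n,1)$, and let $V_n:=(U_n-a_n)/e_n$. By Lemma~\ref{lemma:compact}, along a subsequence $a_n\to a$, $V_n\to V$ in $L^2_{\rm loc}([-3/4,0]\times\re)$, and $V_n(t)\to V(t)$ in $L^2_{\rm loc}(\re)$ for all $t$ in a set $I\subseteq[-3/4,0]$ of full measure. For these times $\int|V(t)|^2P\,dx\leq C$, and $V_n(t)\to V(t)$ in $L^1(P\,dx)$.

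Since $\eta$ is an entropy, $DF(a)$ is symmetric with respect to the scalar product $D^2\eta(a)$. We choose a basis of eigenvectors which is orthonormal for this product. Let $\ell$ be one of the coordinate functionals, so that $\ell\,DF(a)=\lambda\ell$ with $|\lambda|\leq B$. Given $s<t$ in $I$, $x\in\re$ and $r>0$, the function
$$\zeta(\tau,y):=P_{r+\delta(t-\tau)}\big(x-y-\lambda(t-\tau)\big),\qquad\tau\in[s,t],$$
solves $\zeta_\tau+\lambda\zeta_y-\delta\Lambda\zeta=0$. Both $\zeta$ and its first derivatives are bounded by multiples of $P(y)$. We test the equation for $\ell V_n$ with $\zeta$, and we observe that
$$\left|e_n^{-1}\big(F(U_n)-F(a_n)\big)-DF(a)V_n\right|\leq C\left(|a_n-a|\,|V_n|+e_n|V_n|^2\right).$$
By (\ref{cacc}) this error disappears as $n\to+\infty$. Letting afterwards $r\to0$, we obtain
$$\ell V(t,x)=\int P_{\delta(t-s)}\big(x-y-\lambda(t-s)\big)\,\ell V(s,y)\,dy\qquad\text{for almost every }x.$$
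We fix $s\in I$ with $s\leq-1/2$. The formula shows that on $[-1/4,0]\times[-1,1]$ the function $V$ has a smooth representative with $|V|+|V_t|+|V_x|\leq C$.

Let $b:=V(0,0)$. We use $a_n+e_nb$ as a competitor for $\X(U_n,\theta)$. For $|x|\leq1$ we pass to the limit, while for $|x|>1$ we use $P_\theta\leq2\theta P$ and (\ref{cacc}). This gives
$$\limsup_{n\to+\infty}\frac{\X(U_n,\theta)}{e_n^2}\leq C\int_{-1}^1(\theta^2+x^2)P_\theta(x)\,dx+C\theta\leq C_1\theta.$$
If $C_1\theta<\theta^{1/2}$, this contradicts (\ref{absurd}).
\end{proof}

\subsection{A weak Harnack inequality}

Let $\phi$ be a convex Riemann invariant, let $U$ be a solution, and let $(t_0,x_0)$ be a point. We take $\ell$ and $\lambda$ as in (\ref{cri}) with $a:=U(t_0,x_0)$, where we may assume $|\lambda|\leq B$. We call $L:=\phi(a)+\ell(U-a)$ the \emph{support function} at $(t_0,x_0)$. It is smooth, it satisfies $L\leq\phi(U)$ everywhere, and
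\begin{equation}
L=\phi(U),\qquad L_t+\lambda L_x+\delta\Lambda L=0\qquad\text{at }(t_0,x_0).
\label{support}
\end{equation}

\begin{lemma}\label{lemma:harnack}
Let $U$ be a solution on $[-1,0]$, let $\phi$ be one of the $\phi_i$, and let $R\geq4(S+1)$. Suppose that $\phi(U)\leq M$ in $[-1,0]\times[-R,R]$ for some $M\in\phi(K)$. Then for every $(t_1,x_1)\in Q_1$
$$\int_{-1}^{t_1}\!\int\big(M-\phi(U)\big)^+P\,dx\,dt\leq C\left(M-\phi(U(t_1,x_1))+\frac1R\right).$$
\end{lemma}

\begin{proof}
We set
$$\psi:=\big(M-\phi(U)\big)^++\frac1R,\qquad m(t):=\min_{x\in\re}\frac{\psi(t,x)}{P(x)}.$$
Comparison with $x=0$ shows that every minimum point $x_0$ satisfies $1+x_0^2\leq(S+1)R$, and hence $|x_0|\leq R/2$. In particular $m$ is Lipschitz continuous.

Let $t_0\in(-1,0)$ be a point of differentiability of $m$, and let $x_0$ be a corresponding minimum point. Let $L$ be the support function at $(t_0,x_0)$, and let $k:=M-L+1/R$. Then $k\geq\psi\geq mP$ for $|x|\leq R$, with equalities at $(t_0,x_0)$. Therefore at this point
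$$k_t=m'P,\qquad k_x=mP'.$$
For $|x|>R$ we still have $k\geq\psi-S$. We recall that $\psi-mP\geq0$ everywhere, and that $(x-y)^2\leq(1+x^2)(1+y^2)$. Thus at time $t_0$ formula (\ref{kernel}) gives
\begin{align*}
-\Lambda(k-mP)(x_0)&\geq\frac1\pi\int\frac{(\psi-mP)(y)}{(y-x_0)^2}\,dy-\frac{4S}{\pi R}\\
&\geq\pi P(x_0)\int(\psi-mP)P\,dy-\frac{4S}\pi\,mP(x_0),
\end{align*}
where in the last step we also used $1/R\leq\psi(t_0,x_0)=mP(x_0)$.

By (\ref{support}), we know that $k_t=-\lambda k_x-\delta\Lambda k$ at $(t_0,x_0)$. Dividing by $P(x_0)$, and using (\ref{poisson}), we conclude that
$$m'(t)\geq-Cm(t)+\pi\delta\int\psi(t,y)P(y)\,dy\qquad\text{for almost every }t.$$
It remains to integrate over $[-1,t_1]$, and to note that $m(-1)\geq0$ and $m(t_1)\leq2\pi\psi(t_1,x_1)$.
\end{proof}

\subsection{A good scale for each point}

\begin{prop}\label{prop:scale}
For every $\ep>0$ there exists $r_0\in(0,1)$ such that every solution on $[-1,0]$ satisfies $\X(U,r)\leq\ep$ for some $r\in[r_0,1]$.
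\end{prop}

\begin{proof}
If not, for every $n\geq2$ there exists a solution $U_n$ such that $\X(U_n,r)>\ep$ for all $r\in[n^{-2n},1]$. The function
$$r\mapsto\sum_{i=1}^p\max_{Q_r}\phi_i(U_n)$$
is nondecreasing, and its total increment is at most $pS$. Hence its increment is at most $pS/n$ on one of the intervals $[n^{-2j-2},n^{-2j}]$ with $0\leq j<n$. We rescale $U_n$ by the factor $n^{-2j-1}$, without changing its name. We obtain solutions on $[-n,0]$ such that
\begin{equation}
\X(U_n,1)>\ep,\qquad M_{i,n}:=\max_{Q_n}\phi_i(U_n)\leq\max_{Q_{1/n}}\phi_i(U_n)+\frac{pS}n.
\label{pigeon}
\end{equation}

For large $n$ we apply Lemma~\ref{lemma:harnack} with $R=n$, $M=M_{i,n}$, and a maximum point $(t_1,x_1)$ of $\phi_i(U_n)$ in $Q_{1/n}$. The regions $t>t_1$ and $|x|>n$ have measure $O(1/n)$ with respect to $P\,dx\,dt$. It follows that
$$\int_{-1}^0\!\int|M_{i,n}-\phi_i(U_n)|\,P\,dx\,dt\leq\frac Cn.$$

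Next we apply Lemma~\ref{lemma:compact} with constant sequences $a_n$ and $e_n$. Along a subsequence, $M_{i,n}\to M_i$ and $U_n\to U$ almost everywhere in $(-1,0)\times\re$, and $U(t)\in H^{1/2}_{\rm loc}(\re)$ for almost every $t$. Since $\phi_i(U)=M_i$ almost everywhere for all $i$, the limit $U$ takes only finitely many values.

A function $f\in H^{1/2}_{\rm loc}(\re)$ with finitely many values is constant. Indeed, for intervals $I$ in a bounded set,
$$\frac1{|I|^2}\iint_{I\times I}|f(x)-f(y)|^2\,dx\,dy\leq\iint_{I\times I}\frac{|f(x)-f(y)|^2}{(x-y)^2}\,dx\,dy\to0$$
uniformly as $|I|\to0$. The moving averages of $f$ over short intervals are thus uniformly close to the finite range, and being continuous they stay close to a single value.

Therefore $U$ does not depend on $x$. Because of (\ref{poisson}), the right-hand side of
$$\frac d{dt}\int U_nP\,dx=\int F(U_n)P'\,dx-\delta\int U_n\,\Lambda P\,dx$$
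tends to $0$ in $L^1(-1,0)$, and hence $U$ does not depend on $t$ either. By dominated convergence $\X(U_n,1)\to0$, which contradicts (\ref{pigeon}).
\end{proof}

\section{A priori estimates for nonlinear strings}\label{sec:apriori}

In this section $u$ is the maximal solution of Theorem~\ref{thm:local}, and $v:=u_x$. We treat the three regimes in turn.

\begin{prop}[Critical dissipation -- Invariant region]\label{prop:ap-crit}
Let $\sigma=1/2$, let $g$ be hardening, and let $\delta^2<\inf g'$. Then $U:=(u_x,u_t+\delta\Lambda u)$ solves a system of the form (\ref{sys}), and it takes its values in a set $K$ for which the assumptions of Theorem~\ref{thm:sys} hold.
\end{prop}

\begin{proof}
Let $z:=u_t+\delta\Lambda u$ and $h(v):=g(v)-\delta^2v$, so that $\inf h'>0$. The first equation in (\ref{vz}) holds by definition. Since $\Lambda^2=-\partial_x^2$, we also have
$$z_t+\delta\Lambda z=u_{tt}+2\delta\Lambda u_t-\delta^2u_{xx}=h(v)_x.$$
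This is (\ref{sys}) with $F(v,z):=-(z,h(v))$. The required entropy pair is
$$\eta:=\frac{z^2}2+\int_0^vh(s)\,ds,\qquad q:=-zh(v).$$

Let us set
$$\Psi(v):=\left|\int_{v_0}^v\sqrt{h'(s)}\,ds\right|,\qquad\phi_\pm(v,z):=\Psi(v)\pm z.$$
The function $\Psi$ is convex by (\ref{hard}). At every point, including $v_0$, it has a supporting line whose slope $k$ satisfies $k^2=h'(v)$. Since
$$(k,\pm1)\,DF=(\mp h'(v),-k)=\mp k\,(k,\pm1),$$
the functions $\phi_\pm$ satisfy (\ref{cri}) in the whole plane. Their values determine $z$ and $\Psi(v)$, and hence the level sets of $(\phi_+,\phi_-)$ have at most two points.

Let $\phi$ be either of the two functions, and let $M(t):=\max_x\phi(U(t,x))$, which is locally Lipschitz continuous. Let $t_0>0$ be a point of differentiability, let $x_0$ be a maximum point, and let $L$ be the support function at $(t_0,x_0)$. Then $L(t,x)\leq M(t)$, with equality at $(t_0,x_0)$. At this point we thus have $L_t=M'$, $L_x=0$ and $\Lambda L\geq0$, so that (\ref{support}) gives $M'(t_0)\leq0$.

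Consequently $U$ stays in $K:=\{(v,z):\Psi(v)+|z|\leq M_0\}$, where $M_0$ is the maximum of $\Psi(v)+|z|$ at time $0$. This set is convex and compact.
\end{proof}

\begin{prop}[Supercritical dissipation -- A priori bound]\label{prop:ap-sup}
Under the assumptions of Theorem~\ref{thm:sup}, the norm $\|\Lambda^\sigma v(t)\|$ is bounded in $[0,T_*)$.
\end{prop}

\begin{proof}
The function $W:=u_t+2\delta\Lambda^{2\sigma}u$ satisfies $W_t=g(v)_x$ and $v_t=W_x-2\delta\Lambda^{2\sigma}v$. Therefore
$$\frac d{dt}\left(\frac12\|W\|^2+\int_\T G(v)\,dx\right)=-2\delta\langle g(v),\Lambda^{2\sigma}v\rangle\leq0.$$
The sign comes from the monotonicity of $g$, because for $\sigma<1$ the scalar product is the integral of $(g(v(x))-g(v(y)))(v(x)-v(y))$ against a positive kernel, and for $\sigma=1$ it equals $\int g'(v)v_x^2\,dx$. Together with (\ref{energy}), this shows that
\begin{equation}
\|u_t(t)\|+\|\Lambda^{2\sigma-1}v(t)\|+\int_0^{T_*}\|\Lambda^\sigma u_t(s)\|^2\,ds\leq C\qquad\forall t\in[0,T_*).
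\label{basic}
\end{equation}

Now $w:=v$ solves (\ref{lin}) with $c:=g'(v)$ and $f:=0$. In $\E_\rho$ we complete the square at frequencies $|k|\geq\rho$. At frequencies $|k|<\rho$, the product $\langle v,v_t\rangle$ is bounded by $\rho^{2-2\sigma}\|\Lambda^{2\sigma-1}v\|\,\|u_t\|$. Hence
$$\delta^2\|\Lambda^\sigma v\|^2\leq\E_\rho+C\rho^{2-2\sigma}.$$
Suppose that $g'(v)\leq4\delta^2\nu^{4\sigma-2}$ in $[0,t]\times\T$. We apply Lemma~\ref{lemma:rough} with $\rho=\ep\nu$, where $\ep\in(0,1]$. For $0\leq t_0\leq s\leq t$ we obtain
\begin{equation}
\delta^2\|\Lambda^\sigma v(s)\|^2\leq\E(t_0)+C\nu^{2-2\sigma}\left(\ep^{2-2\sigma}+\ep^{2-4\sigma}\int_{t_0}^{T_*}\|\Lambda^\sigma u_t(\tau)\|^2\,d\tau\right).
\label{key}
\end{equation}
If $v$ is bounded, we can choose $\nu$ independent of $t$, and the proof is complete. For $\sigma>3/4$ boundedness follows from (\ref{basic}).

So let $\sigma\leq3/4$, and suppose that $M(t):=1+\max_{[0,t]\times\T}|v|$ tends to $+\infty$ as $t\to T_*$. By (\ref{growth}) we can take $\nu=\nu(t):=CM(t)^{\gamma/(4\sigma-2)}$. The last factor in (\ref{key}) becomes as small as we wish if we first choose $\ep$ small and then $t_0$ close to $T_*$. Therefore
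$$\max_{s\leq t}\|\Lambda^\sigma v(s)\|=o\big(\nu(t)^{1-\sigma}\big)\qquad\text{as }t\to T_*.$$
If $\sigma<3/4$, we apply (\ref{agmon}) with $s_0=2\sigma-1$ and $s_1=\sigma$, so that $\vartheta(1-\sigma)=(3-4\sigma)/2$. Using (\ref{basic}) we find
$$M(t)=o\big(M(t)^{(3-4\sigma)\gamma/(8\sigma-4)}\big),$$
which is absurd because the exponent is at most one. If $\sigma=3/4$, we can take $s_0$ arbitrarily close to $1/2$, and hence $\vartheta$ arbitrarily small. Then $M(t)\leq C\nu(t)^{\vartheta/4}$ is again absurd.
\end{proof}

In the subcritical case we go back to the unknowns $U=(v,w):=(u_x,u_t)$. The relative energy and its flux with respect to a state $\bar U=(\bar v,\bar w)$ are
\begin{align*}
\eta(U|\bar U)&:=\tfrac12(w-\bar w)^2+G(v)-G(\bar v)-g(\bar v)(v-\bar v),\\
q(U|\bar U)&:=-(w-\bar w)(g(v)-g(\bar v)).
\end{align*}
Under the assumptions of Theorem~\ref{thm:sub}, $\eta$ is comparable with $|U-\bar U|^2$, and
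\begin{equation}
|q|\leq C|U-\bar U|^2,\qquad|D_{\bar U}\eta|+|D_{\bar U}q|\leq C|U-\bar U|.
\label{rel}
\end{equation}
The next lemma is a strict version, for continuous solutions, of the estimates on small shocks in~\cite{gkv}. We give a direct proof.

\begin{lemma}[Subcritical dissipation -- Loss at a jump]\label{lemma:jump}
Let $g$ be as in Theorem~\ref{thm:sub}, with $g''>0$ at some point, and let $\beta\in(0,1)$. Then there exist states $U_\pm$, a number $c_0>0$, and a bounded function $V\in C^1(\re^2)$ such that
\begin{align*}
\M(U)&:=(1-\beta)\eta(U|U_+)-(1+\beta)\eta(U|U_-),\\
\N(U)&:=(1-\beta)q(U|U_+)-(1+\beta)q(U|U_-)
\end{align*}
satisfy $\N-V\M\leq-c_0$ in $\re^2$.
\end{lemma}

\begin{proof}
The statement is not affected by translations of $v$ and $g$. So we may assume that $g(0)=0$, $g'(0)=c^2$ with $c>0$, and $g''(0)=\kappa>0$. For small $\ep>0$ we choose $U_\pm:=(g^{-1}(\pm c\ep),\pm\ep)$. Setting $e:=w^2/2+G(v)$, we have
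$$\eta(U|U_\pm)=e\mp\ep(w+cv)+\frac{\ep^2}2+\int_0^{\pm c\ep}g^{-1}(s)\,ds,$$
and the integral equals $\ep^2/2\mp\kappa\ep^3/(6c^3)+O(\ep^4)$. Hence
\begin{align*}
\M&=-2\beta(e+\ep^2)-2\ep(w+cv)-\frac{\kappa\ep^3}{3c^3}+O(\ep^4),\\
\N&=2\beta\left(wg(v)+c\ep^2\right)+2\ep\left(cw+g(v)\right),
\end{align*}
where the remainder does not depend on $U$.

We claim that, if $\ep$ is small enough, then $\N<0$ wherever $\M=0$. Since $e$ is comparable with $|U|^2$, at the zeros of $\M$ we can write $cv=\ep y$ and $w=\ep\zeta$, with $y$ and $\zeta$ bounded independently of $\ep$. At these points Taylor's formula gives
\begin{gather*}
0=\M=-\ep^2\left[\beta(y^2+\zeta^2+2)+2(y+\zeta)\right]+O(\ep^3),\\
\N=\N+c\M=-\beta c\ep^2(\zeta-y)^2+\frac{\kappa\ep^3}{c^2}\left[\beta y^2\left(\zeta-\frac y3\right)+y^2-\frac13\right]+O(\ep^4).
\end{gather*}
Suppose that the claim fails along a sequence $\ep\to0$, and let $(y,\zeta)$ be a limit of the corresponding points. Dividing by $\ep^2$ we find $\zeta=y$ and $\beta=-2y/(1+y^2)$. In particular $y^2\neq1$. Discarding the nonpositive term of order $\ep^2$ in $\N$, and dividing by $\ep^3$, we reach the contradiction
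$$0\leq\frac23\beta y^3+y^2-\frac13=-\frac{(1-y^2)^2}{3(1+y^2)}.$$

We fix $\ep$ as in the claim. The function $|\M|$ grows quadratically at infinity, so that $\{|\M|\leq1\}$ is compact and $|\N|\leq C(1+|\M|)$. By compactness there exist $m_0>0$ and $c_0>0$ such that $\N\leq-c_0$ wherever $|\M|\leq m_0$. Then $V:=\Theta\M/(1+|\M|)$ has the required property if the constant $\Theta$ is large enough.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:sys}}

Let $t_0\in[\tau,T)$ and $x_0\in\re$. The function $\widehat U(t,x):=U(t_0+\tau t,x_0+\tau x)$ is a solution on $[-1,0]$. Proposition~\ref{prop:scale}, applied with $\ep=\ep_0$, provides $r_*\in[r_0,1]$ such that $\X(\widehat U,r_*)\leq\ep_0$. By Proposition~\ref{prop:decay} and scale invariance,
$$\X(\widehat U,\theta^jr_*)\leq\theta^{j/2}\ep_0\qquad\forall j\geq0.$$

Let $a_j$ be the corresponding minimizers. Since $P_r\geq1/(2\pi r)$ in $[-r,r]$, the average of $|\widehat U-a_j|^2$ over $Q_{\theta^jr_*}$ is at most $\pi\theta^{j/2}\ep_0$. It follows that $|a_{j+1}-a_j|\leq C\theta^{j/4}$, and $a_j\to U(t_0,x_0)$ by continuity. Recalling that $r_*\geq r_0$ and that $K$ is bounded, we deduce in the original variables that
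$$\frac1{r^2}\iint_{(t_0,x_0)+Q_r}|U-U(t_0,x_0)|^2\,dx\,dt\leq C\left(\frac r\tau\right)^{1/2}\qquad\forall r\in(0,\tau].$$

Given two distinct points as in (\ref{holder}), we set $r:=2(|t-s|+|x-y|)$. If $r>\tau$, the estimate follows from the boundedness of $K$. Otherwise the rectangles $(t,x)+Q_r$ and $(s,y)+Q_r$ share a set of measure at least $r^2/2$, and (\ref{holder}) follows by averaging the triangle inequality over this set.\qed

\subsection*{Proof of Theorem~\ref{thm:crit}}

\head{Light damping}

We fix $\tau\in(0,T_*)$. By Proposition~\ref{prop:ap-crit} and Theorem~\ref{thm:sys}, the function $u_x$ is uniformly H\"older continuous in $[\tau,T_*)\times\T$. Since it is smooth in $[0,\tau]\times\T$, Proposition~\ref{prop:cont} gives $T_*=+\infty$.

\head{Heavy damping}

We apply statement (2) of Lemma~\ref{lemma:rough} twice, with $c:=g'(v)$. The choice $w:=v$ and $f:=0$ shows that $\int_0^{T_*}\|v_x\|^2\,dt<+\infty$. For $w:=v_x$ and $f:=g''(v)v_x^2$, from (\ref{agmon}) and (\ref{E-pos}) we obtain
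$$\E'\leq C\|v_x\|_4^4\leq C\|v_x\|^2\,\E.$$
By Gronwall's lemma $v$ is bounded in $H^{3/2}(\T)$, and Proposition~\ref{prop:cont} applies.\qed

\subsection*{Proof of Theorem~\ref{thm:sup}}

By Proposition~\ref{prop:ap-sup}, the function $u_x$ is bounded in $H^\sigma(\T)$. Since $\sigma>1/2$, it is H\"older continuous in $x$ uniformly in time, and Proposition~\ref{prop:cont} applies.\qed

\subsection*{Proof of Theorem~\ref{thm:sub}}

\head{Reductions}

Replacing $u$ by $-u$ and $g(v)$ by $-g(-v)$ if needed, we may assume that $g''>0$ somewhere. If $u$ solves (\ref{eqn}) with damping coefficient $\delta n^{2\sigma-1}$, where $n$ is a positive integer, then $n^{-1}u(nt,nx)$ solves it with coefficient $\delta$. Since $\sigma<1/2$, it is therefore enough to prove the theorem for all sufficiently small $\delta$.

\head{The comparison profile}

Let $\chi(x):=x/\pi-1$ in $(0,2\pi)$, and let $a:=1+\beta\chi$. By Theorem~\ref{thm:mult} we can fix $\beta\in(0,1/2]$ so small that
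\begin{equation}
\beta\|\Lambda^\sigma(\chi f)\|\leq\tfrac12\left(\|\Lambda^\sigma f\|+\|f\|\right)\qquad\forall f\in H^\sigma(\T).
\label{beta}
\end{equation}
Let $U_\pm$, $c_0$ and $V$ be given by Lemma~\ref{lemma:jump}. We choose a smooth function $\bar U=(\bar v,\bar w)$ on $[0,2\pi]$ such that $\bar U(0)=U_+$, $\bar U(2\pi)=U_-$, and $\bar v$ has zero mean. None of these objects depends on $\delta$.

Let $u$ be a maximal smooth solution, and let $U:=(u_x,u_t)$. Since $V$ is bounded, the problem $X'=V(U(t,X))$, $X(0)=0$, has a solution in $[0,T_*)$. We set $\widetilde U(t,x)=(\tilde v,\tilde w):=U(t,X(t)+x)$ and
$$\R(t):=\int_0^{2\pi}a(x)\,\eta\big(\widetilde U(t,x)\,|\,\bar U(x)\big)\,dx\geq0.$$

\head{The differential inequality}

Let $\eta$ and $q$ be evaluated at $(\widetilde U|\bar U)$, and let $f:=\tilde w-\bar w$. From (\ref{eqn}) it follows that, for $x\in(0,2\pi)$,
$$\partial_t\eta=\partial_x(X'\eta-q)-\left(X'D_{\bar U}\eta-D_{\bar U}q\right)\bar U'-2\delta f\Lambda^{2\sigma}\tilde w.$$
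We multiply by $a$ and integrate by parts. Since $\widetilde U$ is continuous and periodic, the boundary terms add up to $\N-V\M$, evaluated at $U(t,X(t))$. Using Lemma~\ref{lemma:jump}, (\ref{rel}), and the bound on $X'$, we obtain
$$\R'\leq-c_0+C\big(\R+\sqrt\R\,\big)-2\delta\left\langle\Lambda^\sigma(af),\Lambda^\sigma f+\Lambda^\sigma\bar w\right\rangle.$$
The numbers $D:=\|\Lambda^\sigma f\|$ and $\bar D:=\|\Lambda^\sigma\bar w\|$ are finite by Theorem~\ref{thm:mult}. By (\ref{beta}), the scalar product is at least
$$D^2-D\bar D-\tfrac12(D+\|f\|)(D+\bar D)\geq-C\left(\bar D^2+\|f\|^2\right).$$
We conclude that
$$\R'\leq-c_0+C\big(\R+\sqrt\R\,\big)+C\delta(1+\R),$$
where $C$ depends neither on $\delta$ nor on $u$.

\head{Conclusion}

There exist $\delta_0>0$ and $\rho_0>0$ such that $\R'\leq-c_0/2$ whenever $\delta\leq\delta_0$ and $\R\leq\rho_0$. Since $\bar v$ has zero mean, we can choose smooth periodic data with $(u_0',u_1)$ so close to $\bar U$ in $L^2$ that $\R(0)<\rho_0$. Then
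$$0\leq\R(t)\leq\rho_0-\frac{c_0}2\,t\qquad\forall t\in[0,T_*).$$
Hence $T_*\leq2\rho_0/c_0$, and the last assertion follows from Theorem~\ref{thm:local}.\qed

\subsection*{Proof of Corollary~\ref{cor}}

For $\sigma\neq1/2$ and every $\delta>0$ we apply Theorem~\ref{thm:sub}, or Theorem~\ref{thm:sup} with a small $\gamma$. For $\sigma=1/2$ and $\delta^2<\inf g'$ the damping is light. Under the additional assumptions, $\delta^2\geq\inf g'$ implies $4\delta^2>\sup g'$, and then the damping is heavy.\qed

\end{document}
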